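\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\title[Large time existence and dry points]{Large time existence and formation of dry points for 1D Green-Naghdi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the lifespan of solutions to the $1D$ Green-Naghdi equations over a smooth bottom. Waves of amplitude $\varepsilon$ are shown to exist for a time of order $1/\varepsilon$, uniformly in the shallowness parameter and with no smallness assumption on the bottom. A solution can break down only if its depth approaches zero. We prove that this happens: over every nonflat bottom there are $C^\infty$ data, with positive depth and arbitrarily small energy, which develop a dry point in finite time.
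\end{abstract}
\maketitle

\section{Introduction}
\subsection{Presentation of the problem}
The Green-Naghdi (or Serre) equations approximate the water-waves problem when the wavelength is large compared with the depth; they are derived in \cite{GN,LB} and justified in \cite{Li,AL}. They involve three dimensionless parameters: the amplitudes $\varepsilon$ of the waves and $\beta$ of the bottom, both relative to the depth, and the square $\mu$ of the ratio of depth to wavelength. In one dimension, the surface elevation $\zeta(t,x)$ and the averaged velocity $u(t,x)$ over the bottom $b(x)$ satisfy
\begin{equation}\label{GN}
\left\{
\begin{array}{l}
\partial_t\zeta+\partial_x(hu)=0,\qquad h=1+\varepsilon\zeta-\beta b,\\[1mm]
(1+\mu\mathcal T)(\partial_tu+\varepsilon u\partial_xu)+\partial_x\zeta+\varepsilon\mu Q(u)=0,
\end{array}\right.
\end{equation}
where
\begin{align*}
\mathcal Tw&=-\frac1{3h}\partial_x(h^3w_x)+\frac\beta{2h}\big[\partial_x(h^2b_xw)-h^2b_xw_x\big]+\beta^2b_x^2w,\\
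Q(u)&=\frac2{3h}\partial_x(h^3u_x^2)+\beta hu_x^2b_x+\frac\beta{2h}\partial_x(h^2u^2b_{xx})+\beta^2u^2b_{xx}b_x.
\end{align*}
After the works of Li \cite{Li} on flat bottoms and of Alvarez-Samaniego and Lannes \cite{AL2}, Israwi \cite{Is} solved (\ref{GN}) in $H^s\times H^{s+1}$, $s>3/2$, on a time interval of size $1/\varepsilon$, under the assumption $\beta=\varepsilon$. Duch\^ene and Israwi \cite{DI} treated two-dimensional surfaces, with a time of size $1/\max(\varepsilon,\beta)$. For fixed parameters, Inci \cite{In1,In2} lowered the regularity to $s>1/2$. These results leave two questions on the lifespan.

The first is whether the time $1/\varepsilon$ is reached when $\beta$ is of order one. This is true for the shallow-water equations, by a theorem of Bresch and M\'etivier \cite{BM}. It is also true for a modified Boussinesq-Peregrine system \cite{MG1}; for the water-waves equations see \cite{MG2,FM}. The method of \cite{BM} estimates time derivatives and recovers space derivatives from the equations. The second step fails for (\ref{GN}), whose linear frequencies are bounded, and the question is stated as an open problem in \cite{DI}.

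The second is whether a smooth solution with positive initial depth can break down at all; see \cite{DK} for numerical experiments and \cite{LSSW} for a recent discussion. Bae and Granero-Belinch\'on \cite{BG} obtained blow-up for data which already have a dry point, assuming that a smooth solution exists. Guelmame \cite{Gu} obtained it for modified systems, including the one with surface tension. Neither result applies to the solutions of \cite{Is}.

We answer the first question in dimension one, and the second for every nonflat bottom. Theorem \ref{th1} gives the time $1/\varepsilon$ uniformly in $\beta\in[0,1]$ and $\mu\in(0,1)$, for $s\ge2$. It also shows, for all $s>3/2$, that the vanishing of the depth is the only obstruction to continuation. Theorem \ref{th2} provides $C^\infty$ solutions whose minimal depth vanishes like $(T^*-t)^{5/2}$. We do not decide whether smooth solutions over a flat bottom are global.

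All the proofs use the classical Lagrangian form of the equations (see e.g.\ \cite{GT}), in which each fluid column is an oscillator driven by the pressure. That the Lagrangian equations form an ODE in a Banach space was observed in \cite{In1,In2}. For Theorem \ref{th1} we estimate time derivatives, as in \cite{BM}, and correct the energy by higher order terms, in the spirit of \cite{HITW}. The depth is then controlled column by column, so no space derivative of $\zeta$ has to be recovered. For Theorem \ref{th2} we use a fast flow over a concave part of the bottom, where the apparent gravity points upwards. We make the pressure vanish to fifth order at one point, and let one column follow an unstable equilibrium down to zero height. The columns which stay close to it carry too little mass to disturb the pressure.

\subsection{Organization of the paper}
Section \ref{pr} introduces the Lagrangian equations, and Section \ref{la} the linear system which determines the pressure. The a priori estimates of Section \ref{ee} lead to Theorem \ref{th1} in Section \ref{mr}. Section \ref{dry} is devoted to Theorem \ref{th2}. The construction of data with prescribed time derivatives of the pressure is postponed to Appendix \ref{app}.

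\subsection{Notation}
Throughout, $\varepsilon,\mu\in(0,1)$, $\beta\in[0,1]$, and $b$ belongs to the space $C_b^\infty(\R)$ of functions with bounded derivatives of all orders $\ge 0$. We write $|\cdot|_2$, $|\cdot|_\infty$, $|\cdot|_{H^s}$ for the usual norms on $\R$, $\Lambda=(1-\partial_x^2)^{1/2}$ and $H^\infty=\bigcap_sH^s$. The space $Y$ consists of the bounded continuous functions in $L^2(\R)$, with norm $|\cdot|_2+|\cdot|_\infty$. The letters $c$, $C$ denote positive constants, and $f\lesssim g$ means $f\le Cg$.

\section{Large time existence over a large bottom}
\subsection{Preliminary results}\label{pr}
As in \cite{Is}, $X^s$ is the space $H^s\times H^{s+1}$ with the norm
$$
|U|_{X^s}^2=|\zeta|_{H^s}^2+|u|_{H^s}^2+\mu|\partial_xu|_{H^s}^2,\qquad U=(\zeta,u),
$$
and the initial data satisfy
\begin{equation}\label{depth}
\inf_\R\,(1+\varepsilon\zeta_0-\beta b)\ge h_0>0.
\end{equation}
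We use the following result, which is \cite[Theorem 1]{Is} with the dependence of the constants given by its proof.

\begin{proposition}[\cite{Is}]\label{local}
Let $\beta=\varepsilon$, $s>3/2$, and let $U_0\in X^s$ satisfy (\ref{depth}). Then (\ref{GN}) has a unique solution $U\in C([0,T/\varepsilon];X^s)$, and $h\ge h_0/2$, $|U|_{X^s}\le C$ on this interval. Here $T$ and $C$ depend only on $s$, $h_0$, and bounds for $|U_0|_{X^s}$ and for finitely many derivatives of $b$. The energy $E=\int(\zeta^2+hu^2+\mu hu\mathcal Tu)\,dx$ is conserved.
\end{proposition}

Replacing $b$ by $\beta b/\varepsilon$, we get for every $\beta$ a maximal solution $U\in C([0,T^*);X^s)$.

Let $\nu=\sqrt\mu$. The substitution
\begin{equation}\label{scale}
(\zeta,u)\mapsto\varepsilon(\zeta,u)(\nu t,\nu x),\qquad b\mapsto\beta b(\nu x)
\end{equation}
reduces (\ref{GN}) to the case $\varepsilon=\beta=\mu=1$. All computations below are made after this substitution.

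Let $\varphi(0,\cdot)$ be the inverse of $x\mapsto\int_0^xh(0,x')dx'$, and let $\varphi(t,y)$ solve $\varphi_t=u(t,\varphi)$. Unless otherwise stated, we regard all unknowns as functions of $(t,y)$. Time derivatives are then material derivatives, and $\partial_x=h\partial_y$. We put
$$
v=1/h,\qquad B=b(\varphi),\qquad\kappa=b'(\varphi),
$$
and $b'',b''',\dots$ are also evaluated at $\varphi$. One has
$$
h_t=-h\partial_xu,\qquad h_{tt}=2h(\partial_xu)^2-h\partial_x(u_t),\qquad B_{tt}=\kappa u_t+b''u^2,
$$
so that the second equation of (\ref{GN}), multiplied by $h$, reads
$$
hu_t+h\partial_x\zeta+\partial_x\big(h^2(\tfrac13h_{tt}+\tfrac12B_{tt})\big)+h\kappa(B_{tt}+\tfrac12h_{tt})=0.
$$
Since $\zeta=h+B-1$, the system (\ref{GN}) is equivalent to
\begin{gather}
\varphi_y=v,\qquad\varphi_t=u,\label{L0}\\
u_t+\kappa(1+B_{tt}+\tfrac12h_{tt})+p_y=0,\label{L1}\\
\tfrac13h_{tt}+\tfrac12(1+B_{tt})=pv^2.\label{L2}
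\end{gather}
The last equation defines the depth-integrated pressure $p$. The energy becomes
\begin{equation}\label{energy}
E=\int\big(v\zeta^2+u^2+B_t^2+B_th_t+\tfrac13h_t^2\big)dy\ \ge\int\big(v\zeta^2+u^2+\tfrac1{12}h_t^2\big)dy.
\end{equation}

\subsection{Linear analysis}\label{la}
The accelerations and the pressure, as well as their derivatives, solve linear systems of the form
\begin{equation}\label{E}
\left\{
\begin{array}{l}
(1+\kappa^2)a+\frac12\kappa m+q_y=f_1,\\[1mm]
\frac12\kappa a+\frac13m-v^2q=f_2,\\[1mm]
a_y+v^2m=f_3.
\end{array}\right.
\end{equation}
After elimination of $m$, the vector $W=(a,q)^T$ satisfies $W_y=AW+F$, with
\begin{equation}\label{AF}
A=\begin{pmatrix}\frac32\kappa v^2&-3v^4\\[1mm]-1-\frac14\kappa^2&-\frac32\kappa v^2\end{pmatrix},\qquad
F=\begin{pmatrix}f_3-3v^2f_2\\[1mm] f_1-\frac32\kappa f_2\end{pmatrix}.
\end{equation}
No regularity of the coefficients is needed to solve this system.

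\begin{lemma}\label{ell}
Let $K\ge1$, $|\kappa|\le K$, $0<v\le K$, and assume that $\{v<1/K\}$ has measure at most $K$. For every $F=(F_1,F_2)^T\in L^1+L^2$, the equation $W_y=AW+F$ has a unique solution $W\in L^2$. Moreover:

(i) $|W|_Y\le C(K)|F|_{L^1+L^2}$ and $|W|_{H^1}\le C(K)|F|_2$, where $C(K)$ is a polynomial. In particular, the solution of (\ref{E}) satisfies
\begin{equation}\label{Eest}
|a|_{H^1}+|m|_2+|q|_{H^1}\le C(K)\big(|f_1|_2+|f_2|_2+|f_3|_2\big).
\end{equation}

(ii) $q(0)=\int(q^*F_1-a^*F_2)$, where $a^*\in L^2\cap L^\infty$ and $q^*\in H^1$ depend only on $A$, and $q^*>0$ on $\R$.
\end{lemma}
\begin{proof}
Let $W\in H^1$ and $F=W_y-AW$. Then
\begin{equation}\label{aq}
(aq)_y=-(1+\tfrac14\kappa^2)a^2-3v^4q^2+F_1q+F_2a,
\end{equation}
whence $|a|_2^2+|v^2q|_2^2\le|F|_2|W|_2$. We also have
$$
|q_y|_2\le C(K)(|a|_2+|v^2q|_2)+|F|_2,\qquad|q|_2^2\le K^4|v^2q|_2^2+K|q|_2|q_y|_2.
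$$
Together these give $|W|_{H^1}\le C(K)|F|_2$. Thus $\partial_y-A:H^1\to L^2$ is injective with closed range. If $(Z_1,Z_2)^T$ is orthogonal to the range, then $(Z_2,-Z_1)^T$ lies in the kernel, because $A$ is trace-free. So the operator is onto. For $F\in L^1$, let $\widetilde W=(e^{-y}\mathbf 1_{y>0})*F$ and take $W=\widetilde W+(\partial_y-A)^{-1}(1+A)\widetilde W$. This proves (i).

The same formula gives a solution $(a^*,q^*)^T$ for $F=(\delta_0,0)^T$. The product $a^*q^*$ tends to zero at infinity and jumps by $q^*(0)$ at the origin, so $q^*(0)>0$ by (\ref{aq}). Hence the vector $(a^*,q^*)$ vanishes nowhere, and $a^*q^*$ is strictly decreasing on each half-line. It therefore has no zero there, and $q^*>0$. Finally, we integrate $(aq^*-qa^*)_y=q^*F_1-a^*F_2-q\delta_0$.
\end{proof}

For later use we allow a source $g=(g_1,g_2)$. The \emph{forced system} is (\ref{L0})--(\ref{L2}) with $\varphi_y=v+g_1$ in (\ref{L0}) and with right-hand side $g_2$ in (\ref{L1}). We write
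$$
k=h_t,\qquad q=p-\tfrac12(1-B)^2,\qquad W=(u_t,q)^T.
$$

\begin{lemma}\label{ode}
Let $\varphi^0,h^0$ be the initial flow map and depth of a datum in $X^s$, $s>3/2$, satisfying (\ref{depth}). For Cauchy data such that $\varphi_y=v+g_1$ and $u_y=-v^2k+\partial_tg_1$, the forced system is equivalent to an ODE for
$$
(\varphi-\varphi^0,u,h-h^0,k)\in H^1\times H^1\times Y\times Y,\qquad\inf h>0.
$$
Its vector field, and $q\in H^1$, are smooth functions of this unknown and of $(g_1,\partial_t^2g_1,g_2)\in(L^2)^3$. Their derivatives are bounded on bounded sets on which $h$ is bounded away from zero.
\end{lemma}
\begin{proof}
For such data the constraint $\varphi_y=v+g_1$ is equivalent to its second time derivative. The system then says that $(u_t,k_t,q)$ solves (\ref{E}) with
\begin{equation}\label{fi}
\begin{gathered}
f_1=-\kappa(v\zeta+b''u^2)+g_2+(1-B)\kappa g_1,\\
f_2=\tfrac12v^2\zeta^2-v\zeta-\tfrac12b''u^2,\qquad f_3=2v^3k^2+\partial_t^2g_1.
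\end{gathered}
\end{equation}
The inverse of $\partial_y-A$ depends smoothly on $A\in L^\infty$, and $k_t\in Y$ by the second line of (\ref{E}).
\end{proof}

In particular, the solutions of Proposition \ref{local} are $C^\infty$ in time with values in this space. This justifies the time differentiations below.

\subsection{A priori estimates}\label{ee}
We first show that a lower bound on the depth controls everything else.

\begin{proposition}\label{cont}
Let $s>3/2$, $T<\infty$, and let $U\in C([0,T);X^s)$ be a solution with $h\ge h_*>0$. Then $|U(t)|_{X^s}$ is bounded on $[0,T)$.
\end{proposition}
\begin{proof}
For $K$ large we have $v\zeta^2\ge K/4$ on $\{h>K\}$. By (\ref{energy}), Lemma \ref{ell} thus applies with $K$ independent of $t$. The function $v\zeta=1-(1-B)v$ is bounded in $Y$, and $u$ is bounded in $H^1$ since $u_y=-v^2k$. So in (\ref{fi}), with $g=0$, the terms $f_1,f_2$ are bounded in $Y$ and $f_3$ is bounded in $L^1$. Hence $W$ is bounded in $Y$, and $h_{tt}$ is bounded by (\ref{L2}). Integrating in time, we find that $h$, $h_t$ and $\partial_xu=-vh_t$ are bounded on $[0,T)\times\R$.

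We now return to the variables $(t,x)$, in which $W$ is still bounded in $Y$. In $\partial_xW=h(AW+F)$, replace $1/h$ by a smooth function of $h\in\R$ equal to it for $h\ge h_*$. The right-hand side is then a smooth function of the bounded quantities $(\zeta,u,\partial_xu,W)$. It vanishes when they do, and its explicit dependence on $x$ is of class $C_b^\infty$. Moser's composition estimate gives
$$
|W|_{H^{r+1}}\le C\big(|W|_{H^r}+|U|_{X^s}\big),\qquad0\le r\le s,
$$
and therefore $|W|_{H^{s+1}}\le C(1+|U|_{X^s})$. With $a$ the first component of $W$, the equations are
$$
\partial_t\zeta+\partial_x(u\zeta)=-\partial_x((1-b)u),\qquad\partial_tu+u\partial_xu=a.
$$
For $P=\Lambda^s\partial_x$ and $P=\Lambda^{s+1}$ we have the Kato-Ponce estimate \cite[\S3.6]{Ta}
$$
|[P,u]f|_2\lesssim|\partial_xu|_\infty|f|_{H^s}+|u|_{H^{s+1}}|f|_\infty.
$$
Using it with $f=\zeta$ and $f=\partial_xu$ respectively, the usual energy estimate for transport equations yields $|U(t)|_{X^s}\le C+C\int_0^t(1+|U|_{X^s})$. Gronwall's lemma concludes.
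\end{proof}

The next proposition provides the lower bound over large times. It is stated in the original variables.

\begin{proposition}\label{large}
Let $U_0\in X^2$ satisfy (\ref{depth}). There are $\varepsilon_0,T,C>0$, depending only on $h_0$ and on bounds for $|b|_{W^{4,\infty}}$, $|\zeta_0|_{H^2}$ and $|u_0|_{H^2}$, with the following property. If $\varepsilon\le\varepsilon_0$, then $h\ge h_0/2$ and $|u|_{H^1}\le C$ for all $t\le T/\varepsilon$ with $t<T^*$.
\end{proposition}
\begin{proof}
We make the substitution (\ref{scale}) and set
$$
\sigma=\varepsilon\nu,\qquad N=\varepsilon\nu^{3/2}.
$$
The time to be reached is $T/\sigma$. We have $|b^{(j)}|\lesssim\nu^j$ for $j\le4$, and $|\partial_x^j(\zeta_0,u_0)|_2\lesssim N\nu^{j-2}$ for $j\le2$. As long as $p>0$, we split the depth into a hydrostatic part and an oscillation:
$$
h=r+z,\qquad r=\sqrt{2p}.
$$
Equation (\ref{L2}) becomes
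\begin{equation}\label{osc}
\tfrac13h_{tt}+\tfrac12B_{tt}=w(z,r):=\tfrac12\Big(\frac{r^2}{(r+z)^2}-1\Big).
\end{equation}
We also put $G=B_{tt}+\frac12h_{tt}$ and $R=B_{ttt}-\kappa u_{tt}$, so that
\begin{equation}\label{R}
R=3b''uu_t+b'''u^3,\qquad R_t=3b''(uu_{tt}+u_t^2)+6b'''u^2u_t+b''''u^4.
\end{equation}

\textbf{Step 1}. We prove that, at $t=0$ and for $\varepsilon$ small,
\begin{equation}\label{init}
\nu|(u_t,h_t)|_2+|(u_{tt},h_{tt},h_{ttt},B_{ttt})|_2\lesssim N,\qquad|z|_\infty+|z_t|_\infty\lesssim\sigma.
\end{equation}
At this time $|u|\lesssim\varepsilon$, $|h_t|\lesssim\sigma$, $|h_t|_2\lesssim N/\nu$ and $|h_y|+|\kappa_y|\lesssim\nu$. Let $\pi=p-h^2/2$. The triple $(u_t,h_{tt},\pi)$ solves (\ref{E}) with
$$
f=\big(-\partial_x\zeta-\kappa b''u^2,\ -\tfrac12b''u^2,\ 2v^3h_t^2\big),
$$
and $\nu|f|_2+|f_y|_2\lesssim N$. Applying (\ref{Eest}) to this system and to its $y$-derivative, we get
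$$
\nu|(u_t,h_{tt},\pi)|_2+|\partial_y(u_t,h_{tt},\pi)|_2\lesssim N.
$$
So these three functions are $O(\sigma)$ in $L^\infty$, and the third line of (\ref{E}) gives $|h_{tt}|_2\lesssim N$. Next we differentiate the system in time. We have $|\kappa_t|+|v_t|\lesssim\sigma$, and $(\partial_x\zeta)_t=b''u-(h^2\partial_xu)_y$ is $O(N)$ in $L^2$, as are the other terms of $f_t$. Hence $|(u_{tt},h_{ttt})|_2+|\pi_t|_{H^1}\lesssim N$. Now (\ref{init}) follows from (\ref{R}) and $z=h-\sqrt{h^2+2\pi}$.

\textbf{Step 2}. Let $M\ge1$ and $\varepsilon\le\theta\le\min(1,h_0/4)$. Assume that on an interval $[0,t_1]$, with $t_1\le T/\sigma$, we have $p>0$ and
\begin{equation}\label{boot}
|(u_{tt},h_{tt},h_{ttt})|_2\le MN,\qquad|r-h(0)|_\infty+|z|_\infty+|z_t|_\infty\le\theta.
\end{equation}
Then $h$ and $r$ are bounded, and both exceed $h_0/2$. Below, $C_M$ may depend on $M$ but not on $\theta$ or $T$; the other constants depend on none of the three. We introduce three classes of functions, defined by bounds on $[0,t_1]$:
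$$
\begin{array}{lll}
f\in\cA:&|f|_2\le C_MN/\nu,&|f|_\infty\le C_M\sigma;\\
f\in\cZ:&|f|_2\le C_MN,&|f|_\infty\le C_M\theta;\\
f\in\cS:&|f|_2\le C_MN,&|f|_\infty\le C_M\sigma.
\end{array}
$$
They are stable under multiplication by bounded functions, and
$$
\cS\subset\cA\cap\cZ,\qquad\nu\cA\subset\cS,\qquad\cA\cdot\cA\subset\varepsilon\cS.
$$
Since $|f|_\infty^2\le|f|_2|f_y|_2$, the bound $\nu|f|_2+|f_y|_2\le C_MN$ implies $f\in\cA$, and $|f|_{H^1}\le C_MN$ implies $f\in\cS$. We claim that
\begin{equation}\label{classes}
\begin{gathered}
\nu u,\,u_t,\,p_t,\,r_t\in\cA,\qquad u_{tt},\,B_{tt},\,B_{ttt},\,p_{tt},\,r_{tt}\in\cS,\\
z,\,z_t,\,h_t^2,\,h_{tt},\,h_{ttt}\in\cZ.
\end{gathered}
\end{equation}

Conservation of energy gives $|u|_2+|\zeta|_2\lesssim N/\nu^2$. By Taylor's formula,
$$
|f_t(t)|_2\le\tau\sup|f_{tt}|_2+\begin{cases}|f_t(0)|_2&\text{if }t\le\tau,\\ \tau^{-1}|f(t)-f(t-\tau)|_2&\text{if }t>\tau.\end{cases}
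$$
We take $f=u$ with $\tau=1/(\nu\sqrt M)$, and $f=h=1+\zeta-B$ with $\tau=1/\nu$. As $B_t=\kappa u$, we obtain
\begin{equation}\label{first}
|u_t|_2\lesssim\sqrt M\,N/\nu,\qquad|h_t|_2\le C_MN/\nu.
\end{equation}
Since $u_y=-v^2h_t$, this gives $\nu u\in\cA$. Then $B_{tt}$, $B_{ttt}$, and by (\ref{osc}) also $w$ and $w_t$, are bounded by $C_MN$ in $L^2$. From $p=h^2(\frac12+w)$ and $p_{ty}=-u_{tt}-b''u(1+G)-\kappa G_t$ we deduce $p_t,r_t\in\cA$. From $z=r((1+2w)^{-1/2}-1)$ we deduce $z,z_t\in\cZ$. Thus $h_t=r_t+z_t\in\cA+\cZ$ and $h_t^2\in\cZ$. The identities
\begin{equation}\label{vttt}
u_{ty}=-v^2h_{tt}+2v^3h_t^2,\qquad u_{tty}=v_{ttt}=-v^2h_{ttt}+6v^3h_th_{tt}-6v^4h_t^3
\end{equation}
now show that $u_t\in\cA$ and $u_{tt}\in\cS$. It follows that $B_{tt},B_{ttt},\kappa_t,\kappa_{tt}\in\cS$, and that every term in (\ref{R}) belongs to $\cA\cdot\cS$. By (\ref{osc}), $h_{tt},h_{ttt}\in\cZ$. Finally, $(u_{ttt},h_{tttt},p_{tt})$ solves (\ref{E}) with
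\begin{gather*}
f_1=-\kappa(R_t+\kappa_tu_{tt})-2\kappa_tG_t-\kappa_{tt}(1+G),\\
f_2=-\tfrac12(R_t+\kappa_tu_{tt})+2p_t(v^2)_t+p(v^2)_{tt},\qquad f_3=v_{tttt}+v^2h_{tttt}.
\end{gather*}
All three belong to $\cZ$. So (\ref{Eest}) gives $p_{tt}\in\cS$, and $r_{tt}=(p_{tt}-r_t^2)/r\in\cS$. This proves (\ref{classes}).

\textbf{Step 3}. We improve the second bound in (\ref{boot}). Let $e=\frac16z_t^2+\frac{z^2}{2(r+z)}$. By (\ref{osc}),
$$
e_t=-z_t\big(\tfrac13r_{tt}+\tfrac12B_{tt}\big)-\tfrac12v^2z^2r_t,
$$
so $|e_t|\le C_M\sigma\sqrt e$ at each point. Since also $|r_t|\le C_M\sigma$, we get from (\ref{init})
\begin{equation}\label{imp1}
|r-h(0)|_\infty+|z|_\infty+|z_t|_\infty\le C\varepsilon+C_MT.
\end{equation}

\textbf{Step 4}. We improve the first bound in (\ref{boot}). Write $f\approx g$ if
$$
\Big|\int_0^t\!\!\int(f-g)\,dy\,dt'\Big|\le C_M(\theta+T)N^2\qquad\text{for all }t\le t_1.
$$
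A product in $\cA\cdot\cZ\cdot\cZ$ is $\approx0$. So is the time derivative of a product in $(\cA+\cZ)\cdot(\cA+\cZ)\cdot\cZ$.

We differentiate (\ref{L1}) and (\ref{L2}) twice in time, multiply by $u_{tt}$ and $h_{ttt}$ respectively, and add. The bottom terms satisfy
\begin{gather*}
u_{tt}(2\kappa_tG_t+\kappa_{tt}G)\approx0,\\
u_{tt}\kappa_{tt}=\tfrac12(b''u_t^2)_t-\tfrac12b'''uu_t^2+b'''u^2u_{tt}\approx\tfrac12(b''u_t^2)_t,\\
\kappa u_{tt}G_{tt}=B_{ttt}G_{tt}-(RG_t)_t+R_tG_t\approx B_{ttt}G_{tt}.
\end{gather*}
After an integration by parts in $y$ we thus find
$$
\tfrac12\partial_t\big(u_{tt}^2+B_{ttt}^2+B_{ttt}h_{ttt}+\tfrac13h_{ttt}^2+b''u_t^2\big)\approx p_{tt}v_{ttt}+h_{ttt}(pv^2)_{tt}.
$$
By (\ref{vttt}), the terms $v^2p_{tt}h_{ttt}$ cancel, and the right-hand side is $I_1+I_2+I_3$ with
\begin{gather*}
I_1=6p_{tt}h_t(v^3h_{tt}-v^4h_t^2),\qquad I_2=-4p_tv^3h_th_{ttt},\\
I_3=p(6v^4h_t^2-2v^3h_{tt})h_{ttt}.
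\end{gather*}

$\bullet$ Estimate of $I_1$ and $I_2$. Since $p_{tt}\in\cA\cap\cZ$ and $h_t\in\cA+\cZ$, we have $I_1\approx0$. For the same reason $I_2\approx4(p_tv^3h_t)_th_{tt}\approx0$.

$\bullet$ Estimate of $I_3$. One computes
$$
I_3=p\,\partial_t\big(6v^4h_t^2h_{tt}-v^3h_{tt}^2\big)-15pv^4h_th_{tt}^2+24pv^5h_t^3h_{tt}.
$$
We have $h_t-z_t\in\cA$, while $h_{tt}-3w$ and $z_{tt}-3w$ belong to $\cS$. Hence
$$
I_3\approx-(pv^3h_{tt}^2)_t+z_t\phi_1(z,r)+z_t^3\phi_2(z,r),
$$
where $\phi_1=-135pv^4w^2=O(z^2)$ and $\phi_2=72pv^5w=O(z)$ are smooth functions of $(z,r)$. The last two terms have no factor in $\cA$, but they are almost time derivatives. Indeed, let $\Phi_i=\int_0^z\phi_i(z',r)dz'$. Then
$$
z_t\phi_1=\partial_t[\Phi_1(z,r)]-r_t\partial_r\Phi_1\approx0,
$$
because $\Phi_1$ and $\partial_r\Phi_1$ are $O(z^3)$. Likewise
$$
z_t^3\phi_2=\partial_t[z_t^2\Phi_2]-z_t^2r_t\partial_r\Phi_2-2z_tz_{tt}\Phi_2\approx-6z_tw\Phi_2,
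$$
and this has the same form as $z_t\phi_1$. So $I_3\approx-(pv^3h_{tt}^2)_t$.

We now integrate and use (\ref{init}). Since $|\int b''u_t^2|\lesssim MN^2$ by (\ref{first}), and $pv^3$ is bounded from below, we obtain
\begin{equation}\label{imp2}
|(u_{tt},h_{tt},h_{ttt})|_2^2\le\big(CM+C_M(\theta+T)\big)N^2.
\end{equation}

\textbf{Step 5}. Choose $M$ large, then $\theta$ small, then $T$ and $\varepsilon_0$ small. The bounds (\ref{boot}) hold strictly at $t=0$, and (\ref{imp1}), (\ref{imp2}) improve them by a factor two. By continuity they hold up to the time $T/\sigma$, as long as the solution exists. So $h\ge h_0/2$. The bound $\nu^2|u|_2+\nu|u_y|_2\le C_MN$ is the claimed $H^1$ estimate in the original variables.
\end{proof}

\subsection{Main result}\label{mr}
We can now remove the restriction $\beta=\varepsilon$.

\begin{theorem}\label{th1}
Let $b\in C_b^\infty(\R)$, $\varepsilon,\mu\in(0,1)$, $\beta\in[0,1]$ and $s>3/2$. Let $U_0\in X^s$ satisfy (\ref{depth}), and let $U\in C([0,T^*);X^s)$ be the maximal solution of (\ref{GN}).

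(i) If $T^*<\infty$, then $\liminf_{t\to T^*}\inf_\R h(t,\cdot)=0$.

(ii) If $s\ge2$, there are $T,C>0$ such that
$$
T^*>\frac T\varepsilon,\qquad\text{and}\qquad h\ge\frac{h_0}2,\quad|u|_{H^1}\le C\quad\text{on }\Big[0,\frac T\varepsilon\Big].
$$
These constants depend only on $b$, $h_0$ and a bound for $|U_0|_{X^2}$. They are independent of $\varepsilon$, $\beta$, $\mu$ and $s$.
\end{theorem}

\begin{remark}
The criterion of \cite{Is} allows the $X^s$ norm to blow up while the depth stays bounded from below. Part (i) excludes this, and shows that $T^*$ does not depend on $s$.
\end{remark}
\begin{remark}
The solution stays in $X^s$ on $[0,T/\varepsilon]$, but we do not claim that its $X^s$ norm is bounded uniformly in the parameters. For $3/2<s<2$ we do not improve the known lower bound on $T^*$.
\end{remark}

\begin{proof}
If (i) failed, $|U|_{X^s}$ would be bounded by Proposition \ref{cont}, and Proposition \ref{local} would extend $U$ beyond $T^*$. For $\varepsilon\le\varepsilon_0$, part (ii) follows from (i) and Proposition \ref{large}. For $\varepsilon>\varepsilon_0$, the bottoms $\beta b/\varepsilon$ stay in a bounded subset of $C_b^\infty$, and (ii) follows from (i) and Proposition \ref{local} with $s=2$.
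\end{proof}

\section{Formation of a dry point}\label{dry}
In this section the parameters are fixed and removed by (\ref{scale}). We assume that $b$ is not constant and that $\sup b<1$. A bounded convex function on $\R$ is constant, so after a translation we have $b''(0)<0$. The equations are invariant under $(t,u)\mapsto(-t,-u)$. We shall therefore construct a solution which has a dry point at $t=0$ and is smooth for $t>0$.

\subsection{Preliminary results}
We fix $\omega\in C_0^\infty((-1,1))$ with $0\le\omega\le1$ and $\omega=1$ on $[-\frac12,\frac12]$, and $\chi\in C_0^\infty((1,2))$ with $\int\chi=1$. If $f$ has compact support, so does
$$
If(y)=\int_{-\infty}^y\Big(f-\chi\int_\R f\Big).
$$

\begin{definition}
A \emph{state} is a pair $(\varphi,u)$ of smooth functions of $y$ such that $\varphi_y>0$, and such that $u$ and $\zeta=1/\varphi_y+b(\varphi)-1$ have compact support. A \emph{family} is a continuous map from a cube to the states, for the $C^\infty$ topology, whose values agree outside a fixed compact set.
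\end{definition}

A state is a Cauchy datum for (\ref{L0})--(\ref{L2}). For a solution, forced or not, we set
$$
\Gamma=-\tfrac32(1+B_{tt}),\qquad J_i=\partial_t^i(p+t^5)\big|_{t=0,\,y=0}\quad(0\le i\le5).
$$
Equation (\ref{L2}) then reads $h_{tt}=3p/h^2+\Gamma$. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{jets}
There are families $(\varphi^\alpha,u^\alpha)$, $\alpha=(\alpha_0,\dots,\alpha_5)\in[-1,1]^6$, of arbitrarily small energy, such that $\Gamma(0,0)>0$ for all $\alpha$, and $\pm J_i>0$ whenever $\alpha_i=\pm1$.
\end{lemma}

\subsection{Analysis of a single column}
We begin with the linear equation.

\begin{lemma}\label{max}
Let $0\le t_0<T\le1$, let $V$ be continuous, and let $-\eta''+V\eta=f$.

(i) Assume $V\ge-1$ on $[t_0,T]$. If $f$, $\eta(t_0)$ and $\eta(T)$ are nonnegative, then $\eta\ge0$. In general, $|\eta|\le2(\sup|f|+|\eta(t_0)|+|\eta(T)|)$.

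(ii) Assume $t_0>0$, $n>0$, and $V\ge c\,t^{-5/2}$, $|f|\le t^{-n}$ on $[t_0,T]$. If $|\eta(t_0)|\le t_0^{-n}$ and $\eta(T)=0$, then $|\eta|\le Ct^{-n}$, where $C$ depends only on $n$ and $c$.

(iii) Assume $V\ge c\,t^{-5/2}$ and $f=0$ on $(0,T]$. If $\eta(T)=0$ and $\eta=O(t^{-n})$ for some $n$, then $\eta=0$.
\end{lemma}
\begin{proof}
The function $\phi=2\cos(\sqrt2(t-\frac12))$ satisfies $-\phi''+V\phi\ge\phi\ge1$ when $V\ge-1$. It is a positive strict supersolution, which gives (i). For (ii) we compare with $\phi=t^{-n}+D$. If $D=D(n,c)$ is large, then
$$
-\phi''+V\phi\ge-n(n+1)t^{-n-2}+c\,t^{-n-5/2}+cDt^{-5/2}\ge t^{-n}\quad\text{on }(0,1].
$$
In case (iii), part (ii) with exponent $n+1$ gives $|\eta(t)|\le Ct_0t^{-n-1}$ for $t\ge t_0$, and we let $t_0\to0$.
\end{proof}

We next consider the boundary value problem
\begin{equation}\label{bvp}
H''=\frac{3P}{H^2}+\Gamma\quad\text{on }[0,T],\qquad H(0)=d_0,\quad H(T)=d_1.
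\end{equation}

\begin{lemma}\label{column}
Let $0<\Gamma_0\le\Gamma_1$. There are $c,C>0$ such that the following holds for $T$ small enough, and then for $\ell>0$ small enough. Assume that $P,\Gamma$ are continuous and
\begin{equation}\label{hyp}
\Gamma_0\le\Gamma\le\Gamma_1,\qquad|P+t^5|\le\tfrac12t^5+\ell^{10},\qquad d_0\ge\ell^2,\qquad d_1\ge T^{5/2}.
\end{equation}

(i) Problem (\ref{bvp}) has a unique solution with $H\ge\ell^3$. It satisfies $H\ge\max(2\ell^3,c\,t^{5/2})$, and depends smoothly, in $C^2$, on $(P,\Gamma,d_0,d_1)\in C^0\times C^0\times\R^2$.

(ii) If $d_0=\ell^2$ and $d_1=T^{5/2}$, then $H\le Ct^{5/2}$ and $P\le-t^5/4$ for $t\ge C\ell$.

(iii) There is an absolute constant $n_0\ge10$ with the following property. Let the data satisfy (\ref{hyp}) and stay in a bounded subset of $C^6\times C^6\times\R^2$. Then $H$ is bounded independently of $\ell$, and the map from the data to $(H,1/H)\in C^8\times C^8$ has supremum and Lipschitz constant $O(\ell^{-n_0})$.
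\end{lemma}
\begin{proof}
For $H_1,H_2\ge\ell^3$ we have $3PH_1^{-2}-3PH_2^{-2}=V(H_1-H_2)$, where, since $P\le\ell^{10}$,
\begin{equation}\label{V}
V=-3P\,\frac{H_1+H_2}{H_1^2H_2^2}\ge-6\ell\ge-1.
\end{equation}
So Lemma \ref{max}(i) gives uniqueness and a comparison principle in this class.

Choose $c\le1$ with $3/(4c^2)\ge\Gamma_1$, and let
$$
H_-=\max\big\{c\,t^{5/2},\ (\ell-\sqrt{\Gamma_1}\,t)_+^2\big\}.
$$
For $\ell$ small, $H_-\ge2\ell^3$. The first function realizes the maximum only for $t\ge\ell/(2\sqrt{\Gamma_1})$. There $P\le-t^5/4$, so $3P/H_-^2+\Gamma\le0\le H_-''$. Where the second function realizes it, $3P/H_-^2+\Gamma\le3\ell^4+\Gamma_1\le2\Gamma_1=H_-''$. The corner is convex, so $H_-$ is a lower solution of (\ref{bvp}). A large constant is an upper solution, and there is a solution between the two (see e.g.\ \cite{DH}). The linearized problem is invertible by (\ref{V}), and the implicit function theorem completes the proof of (i).

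For (ii), take $C_1\ge1$ with $9/(2C_1^2)\le\Gamma_0/4$, and
$$
H_+=(\ell-\sqrt{\Gamma_0/8}\,t)_+^2+C_1t^{5/2}\ge H_-.
$$
For $T$ and $\ell$ small,
$$
H_+''\le\frac{\Gamma_0}4+\frac{15}4C_1\sqrt T\le\frac{\Gamma_0}2\le\Gamma_0-\frac9{2C_1^2}-3\ell^4\le\Gamma+\frac{3P}{H_+^2}.
$$
Hence $H\le H_+$, which gives (ii).

In (iii) the constant upper solution can be taken independent of $\ell$. By (\ref{V}) and Lemma \ref{max}(i), the solution map is Lipschitz into $C^0$ with constant $O(\ell^{-6})$. The equation then bounds $H''$ and its variation by a fixed power of $1/\ell$, and interpolation does the same for $H'$. It remains to differentiate the equation six times.
\end{proof}

\subsection{Main result}
The obstruction left by Theorem \ref{th1}(i) does occur.

\begin{theorem}\label{th2}
Let $\varepsilon,\mu\in(0,1)$ and $\beta\in(0,1]$. Let $b\in C_b^\infty(\R)$ be nonconstant, with $\beta\sup b<1$. There exists $U_0\in H^\infty\times H^\infty$ satisfying (\ref{depth}) such that the maximal solution of (\ref{GN}) has $T^*<\infty$, and
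$$
c\,(T^*-t)^{5/2}\le\inf_\R h(t,\cdot)\le C\,(T^*-t)^{5/2},\qquad0\le t<T^*.
$$
The functions $\zeta$ and $u$ remain bounded. Both $T^*$ and the energy can be taken arbitrarily small.
\end{theorem}

\begin{remark}
The condition $\beta\sup b<1$ only says that the fluid at rest has positive depth. With $\beta=\varepsilon$, the theorem shows that the maximal time in \cite[Theorem 1]{Is} can be finite.
\end{remark}
\begin{remark}
The inequality $\Gamma>0$ means that the apparent gravity $1+B_{tt}$ is negative near the dry point. The Cauchy theory of (\ref{GN}) allows this, but we make no claim that these solutions approximate water waves. Over a flat bottom $\Gamma=-3/2$, and our construction does not apply.
\end{remark}

\begin{proof}
\textbf{Step 1}. We solve the forced system. Take a family as in Lemma \ref{jets}. Let $\mathcal G$ be the closed ball of radius $\delta$ in
$$
C^8([0,T];L^2(-1,1))\times C^6([0,T];L^2(-1,1)),
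$$
the functions being extended by zero. For $g\in\mathcal G$ and $\alpha\in[-1,1]^6$ we take the data
\begin{align*}
\varphi(0)&=\varphi^\alpha+Ig_1(0),&v(0)&=\varphi_y^\alpha-\chi\textstyle\int g_1(0),\\
u(0)&=u^\alpha+I\partial_tg_1(0),&v_t(0)&=u_y^\alpha-\chi\textstyle\int\partial_tg_1(0).
\end{align*}
They satisfy the constraints of Lemma \ref{ode}, and $h(0)$, $h_t(0)$ are smooth. By that lemma, for $\delta$ and $T$ small the solution exists on $[0,T]$. The triple
$$
(\varphi-\varphi^0,h-h^0,q)\in C^8([0,T];H^1)\times C^8([0,T];Y)\times C^6([0,T];H^1)
$$
is bounded, Lipschitz in $g$ and continuous in $\alpha$, with bounds which do not grow as $T$ decreases.

We decrease $\delta$ and $T$ so that the following hold for all $g$ and $\alpha$. The sign conditions of Lemma \ref{jets} are satisfied by $J_i=J_i(\alpha,g)$. We have $h\ge T^{5/2}$ everywhere, and $0<\Gamma_0\le\Gamma\le\Gamma_1$ for $y$ near $0$. Finally, by Taylor's formula and the embedding $H^1\subset C^{1/2}$, the function
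$$
P(t,y)=p(t,y)-\sum_{i=0}^5J_i\,\frac{t^i}{i!}
$$
satisfies $|P+t^5|\le\frac12t^5+C|y|^{1/2}$ for $|y|\le1$. We also take $T$ small enough for Lemma \ref{column}. From now on $\delta$ and $T$ are fixed.

\textbf{Step 2}. We replace the columns near $y=0$. Let
$$
\gamma=\frac1{4n_0},\qquad\ell=|y|^\gamma,
$$
and let $\rho>0$ be small. For $0<|y|\le\rho$, let $H(\cdot,y)$ solve (\ref{bvp}) with the coefficients $P(\cdot,y)$, $\Gamma(\cdot,y)$ and with
$$
d_0=\omega\ell^2+(1-\omega)h(0,y),\qquad d_1=\omega T^{5/2}+(1-\omega)h(T,y),\qquad\omega=\omega(y/\rho).
$$
Since $10\gamma<1/2$, the conditions (\ref{hyp}) hold for $\rho$ small. We put $H=h$ for $|y|>\rho$, and
$$
\Psi_\alpha(g)=\Big(\frac1H-\frac1h,\ \frac\kappa2\,(h_{tt}-H_{tt})\Big).
$$
We have $\ell^{-n_0}=|y|^{-1/4}$, and the norm of this function in $L^2(-\rho,\rho)$ is $2\rho^{1/4}$. By Lemma \ref{column}(iii), the supremum and the Lipschitz constant of $\Psi_\alpha$ on $\mathcal G$ are $O(\rho^{1/4})$. For $\rho$ small, $\Psi_\alpha$ is thus a contraction of $\mathcal G$. Its fixed point $g^\alpha$ is $O(\rho^{1/4})$ and depends continuously on $\alpha$.

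The continuous functions $\alpha\mapsto J_i(\alpha,g^\alpha)$ have opposite signs on the faces $\alpha_i=\pm1$. By the Poincar\'e-Miranda theorem \cite{Mi} they have a common zero, which we now fix. Then $P=p$, so $H$ satisfies (\ref{L2}). The identity $g=\Psi_\alpha(g)$ turns the two forced equations into (\ref{L0}) and (\ref{L1}), with $H$ in place of $h$. Hence $(\varphi,H,p)$ solves the \emph{unforced} system (\ref{L0})--(\ref{L2}). Where $\omega(y/\rho)=0$, the function $h$ solves the same problem (\ref{bvp}) as $H$. So $H=h$ near $|y|=\rho$.

\textbf{Step 3}. We prove smoothness away from $y=0$. From now on $\zeta$, $A$ and $F$ are defined with $H$ in place of $h$ and with $g=0$. We have
\begin{equation}\label{ysys}
\varphi_y=1/H,\qquad u_y=-H_t/H^2,\qquad W_y=AW+F.
\end{equation}
The functions $\varphi,u,W$ are continuous on $[0,T]\times\R$. Suppose that they are $C^n$ in $y\ne0$, with values in $C^0([0,T])$. Then so are $p$ and $\Gamma$. The function $h$ solves (\ref{L2}) with smooth Cauchy data, so it is $C^n$ in $y$ with values in $C^2([0,T])$. The same holds for $H$ by Lemma \ref{column}(i), and (\ref{ysys}) shows that $\varphi,u,W$ are $C^{n+1}$. Hence all these functions are smooth in $y\ne0$.

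On $\{|y|\ge\rho\}$, the same induction shows that all $y$-derivatives of $\zeta,k,u,W$ are continuous in time with values in $L^2\cap L^\infty$. For $u$ and $W$ we use (\ref{ysys}). For $\zeta$ and $k$ we differentiate in $y$ the equations
$$
\zeta_t=k+\kappa u,\qquad k_t=3f_2+3v^2q-\tfrac32\kappa u_t,
$$
and apply Gronwall's lemma. The data have compact support, and by (\ref{fi}) every term contains one of the factors $\zeta,k,u,W$.

\textbf{Step 4}. We estimate the derivatives near $y=0$. Call a function on $[0,T]\times\{0<|y|\le\rho/2\}$ \emph{temperate} if it is $O((t+|y|)^{-m})$ for some $m$. If $f$ and $f_{tt}$ are temperate, so is $f_t$, by interpolation on time intervals of length comparable to $t+|y|$. By Lemma \ref{column}, $H$ and $1/H$ are temperate, hence so are $H_{tt}$ and $H_t$.

Let $n\ge1$ and suppose that $\partial_y^j(H,H_t)$ is temperate for $j<n$. By (\ref{ysys}), $\partial_y^j(p,\Gamma)$ is temperate for $j\le n$. So $\eta=\partial_y^nH$ satisfies
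$$
-\eta_{tt}+V\eta=f,\qquad V=-6p/H^3,\qquad\eta(0)=\partial_y^n|y|^{2\gamma},\qquad\eta(T)=0,
$$
with $f$ temperate. By (\ref{V}) and Lemma \ref{max}(i), $|\eta|\lesssim|y|^{-m}=\ell^{-m/\gamma}$ for some $m$. For $t\le C\ell$ this is a temperate bound. For $t\ge C\ell$, Lemma \ref{column}(ii) gives $V\ge c\,t^{-5/2}$, and Lemma \ref{max}(ii) gives $|\eta|\lesssim t^{-m/\gamma}$. Thus $\eta$ is temperate, and so are $\eta_{tt}$ and $\eta_t$. By induction, all $y$-derivatives of $H$, $H_t$, $H_{tt}$ are temperate. In particular they have limits as $y\to0^\pm$, locally uniformly in $t\in(0,T]$.

\textbf{Step 5}. We show that the limits from the two sides agree. By Lemma \ref{column},
\begin{equation}\label{rate}
c\,t^{5/2}\le H(t,0^\pm)\le Ct^{5/2},\qquad p(t,0)\le-t^5/4\qquad(0<t\le T).
\end{equation}
Let $n\ge0$ and suppose that $\partial_y^j(H,H_t)$ has no jump at $y=0$ for $j<n$ and $t>0$. By (\ref{ysys}) and the continuity of $\varphi,u,W$, the functions $\partial_y^j(p,\Gamma)$ have no jump for $j\le n$. The jump $\eta(t)$ of $\partial_y^nH$ therefore solves $-\eta''+V\eta=0$ on $(0,T]$, where $V$ is given by (\ref{V}) with $H_1,H_2=H(t,0^\pm)$. By (\ref{rate}), $V\ge c\,t^{-5/2}$. Moreover $\eta(T)=0$, and $\eta=O(t^{-m})$ for some $m$ by Step 4. Lemma \ref{max}(iii) gives $\eta=0$. So $H(t,\cdot)$ and $H_t(t,\cdot)$ are smooth on $\R$ for every $t>0$.

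\textbf{Step 6}. For $t>0$ we have $c\,t^{5/2}\le H\le C$, so $\varphi(t,\cdot)$ is a diffeomorphism of $\R$, with $\varphi_y$ and $1/\varphi_y$ in $C_b^\infty$. In the variables $(t,x)$ we obtain a bounded solution $(\zeta,u)\in C((0,T];H^\infty\times H^\infty)$ of (\ref{GN}). By (\ref{rate}), its minimal depth is comparable to $t^{5/2}$. By uniqueness, $(\zeta,-u)(T-t)$ is the maximal solution issued from $(\zeta,-u)(T)$, and its lifespan is $T$, which we could choose arbitrarily small.

Finally, $1/H$ and $H_t$ are $O(|y|^{-1/4})$ for $|y|\le\rho$. By dominated convergence, the conserved energy (\ref{energy}) equals its value at $t=0$. This differs from the energy of the state $(\varphi^\alpha,u^\alpha)$ by $O(\rho^{1/4})$, so it is as small as we wish. It remains to undo (\ref{scale}).
\end{proof}

\appendix
\section{Prescribing the time derivatives of the pressure}\label{app}
We prove Lemma \ref{jets}, introducing the parameters one at a time. All unknowns are evaluated at $t=0$.

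\textbf{Step 1}. The parameter $\alpha_0$ comes from a thin and fast layer. Let $\kappa_0=b'(0)$, and choose $u_*$ with $S_0:=1+b''(0)u_*^2<0$. For $\eta>0$ small and $\theta$ in a fixed interval $[0,\theta_1]$, define a state with $\varphi(0)=0$ by the following functions of $x$:
\begin{gather*}
h=\eta\,\omega(\eta^{-3/4}x)+\big(1-\omega(\eta^{-3/4}x)\big)(1-b),\\
u=\omega(2\eta^{-3/4}x)\,(u_*+\theta\eta^{-1/2}x).
\end{gather*}
As $h=\eta$ on the support of $u$, the energy is $O(\eta^{3/4})$. Put $\xi=y/\eta^2$ and $L=\frac14\eta^{-1/4}$. For $|\xi|\le L$ we have $h=\eta$ and $h_t=-\theta\sqrt\eta$. There, $a=u_t$ and $\Pi=p/\eta^2$ satisfy
$$
a_\xi=2\theta^2-h_{tt},\qquad\Pi_\xi=-a-\kappa(S+\tfrac12h_{tt}),
$$
where $S=1+B_{tt}=1+b''u^2+\kappa a$ and $h_{tt}=3\Pi-\frac32S$.

Replacing $\kappa$ by $\kappa_0$ and $1+b''u^2$ by $S_0$ changes the coefficients by $O(\eta^{1/4})$. The resulting affine system has a constant matrix $A_0$, with eigenvalues $\pm\sqrt{3(1+\kappa_0^2)}$. At its equilibrium,
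\begin{equation}\label{equil}
S=\frac{S_0-\kappa_0^2\theta^2}{1+\kappa_0^2},\qquad\Pi=\frac23\theta^2+\frac12S.
\end{equation}
The difference $D$ between $(a,\Pi)$ and this equilibrium satisfies
$$
D_\xi=A_0D+O(\eta^{1/4})(1+|D|).
$$
Since the constant of Lemma \ref{ell} is polynomial, $D=O(\eta^{-n})$ for some $n$. We integrate the stable component from $-L$ and the unstable one from $L$. In the supremum norm with weight $\eta^{1/4}+\eta^{-n}e^{|\xi|-L}$, the term $O(\eta^{1/4})|D|$ is absorbed, and we find
$$
|D(\xi)|\lesssim\eta^{1/4}+\eta^{-n}e^{|\xi|-L}.
$$
So the values of $S$ and $\Pi$ at $y=0$ converge to (\ref{equil}) as $\eta\to0$, uniformly in $\theta$. In (\ref{equil}), $S$ is always negative, while $\Pi$ is negative for $\theta=0$ and positive for $\theta=\theta_1$ large. We fix $\eta$ small and set $\theta=\theta_1(1+\alpha_0)/2$.

\textbf{Step 2}. Let $1\le j\le5$, and suppose that a family depending on $\alpha_0,\dots,\alpha_{j-1}$ has the required properties for $i<j$. We add a small packet of columns which bounce rapidly near the bottom. It will change $J_j$ at will, and leave $J_0,\dots,J_{j-1}$ almost unchanged.

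The function $q$ ranges over a compact subset of $H^1$, and $\sup b<1$. So there is $y_1>2$ such that $p_1:=p(y_1)>0$ throughout the family. Let $\widehat H$ be a positive solution of $\widehat H''=3/\widehat H^2$. Since $\frac12\widehat H'^2+3/\widehat H$ is constant, $\widehat H$ is defined on $\R$, has bounded derivative, and tends to infinity at both ends. Hence $1/\widehat H$ and all its derivatives tend to zero at $\pm\infty$. Its derivative of order $j+2$ has integral zero and does not vanish identically. We can therefore choose $\tau_\pm$ with
$$
\pm c_\pm>0,\qquad c_\pm:=(1/\widehat H)^{(j+2)}(\tau_\pm).
$$
For $\lambda>0$ small and $\alpha_j\in[-1,1]$, with $\pm$ the sign of $\alpha_j$, let
$$
\hat v(t)=\frac1{\lambda\widehat H(\tau_\pm+\sqrt{p_1}\,\lambda^{-3/2}t)}.
$$
Then $1/\hat v$ solves $h''=3p_1/h^2$. Let $M>0$, and let $\psi$ be the indicator function of $[y_1,y_1+M|\alpha_j|\lambda^{4+3j/2}]$, convolved with a nonnegative mollifier of width $e^{-1/\lambda}$. The new state is
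$$
\varphi^\lambda=\varphi+I\big(\psi\,(\hat v(0)-\varphi_y)\big),\qquad u^\lambda=u+I\big(\psi\,(\hat v'(0)-u_y)\big).
$$
Since $\psi=0$ for $\alpha_j=0$, this defines a family for $\lambda$ small.

We let $\lambda\to0$ with $M$ fixed; all limits are uniform in the parameters. The state is unchanged outside a fixed compact set, and $(\varphi^\lambda,u^\lambda)\to(\varphi,u)$ uniformly. There are three regions:
\begin{itemize}
\item On $\{\psi=0\}$, $(v^\lambda,k^\lambda)-(v,k)\to0$ uniformly.
\item On $\{\psi=1\}$, $v^\lambda=O(\lambda^{-1})$ and $k^\lambda=O(\lambda^{-1/2})$.
\item The remaining set has measure $O(e^{-1/\lambda})$, and $v^\lambda,k^\lambda$ are bounded there by powers of $1/\lambda$. It contributes nothing in the limit.
\end{itemize}
In particular the energy converges, and $|A^\lambda-A|_{L^1}\to0$.

The function $W^{(i)}=\partial_t^iW$ solves $W^{(i)}_y=AW^{(i)}+F^{(i)}$. By (\ref{AF}) and (\ref{fi}), $F^{(i)}$ is a polynomial in $v,k,u,W^{(0)},\dots,W^{(i-1)}$, whose coefficients are $C_b^\infty$ functions of $\varphi$. It is computed from the rules
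$$
v_t=-v^2k,\qquad k_t=3pv^2+\Gamma.
$$
Give $v$ the weight $1$, $k$ the weight $\frac12$, and the other variables the weight $0$. The first component of $AW+F$ is $v_{tt}=2v^3k^2-3pv^4-\Gamma v^2$, of weight $4$, and the second has weight $2$. A time derivative raises the weight by at most $\frac32$, and this value is reached only through $-v^2k$ and $3pv^2$. So $F^{(i)}$ has weight at most $4+3i/2$. For $i\ge1$, its part of exactly this weight lies in the first component. It equals $\partial_t^{i+2}v$ computed from $h''=3p/h^2$ with $p$ frozen.

We now apply Lemma \ref{ell}(i) to
$$
(\partial_y-A)(W^{(i),\lambda}-W^{(i)})=(A^\lambda-A)W^{(i),\lambda}+F^{(i),\lambda}-F^{(i)},
$$
successively for $i=0,\dots,j$. Recall that $\int\psi=M|\alpha_j|\lambda^{4+3j/2}$. For $i<j$ we get $F^{(i),\lambda}\to F^{(i)}$ in $L^1+L^2$, and so $W^{(i),\lambda}\to W^{(i)}$ in $Y$. Thus $\Gamma(0,0)$ and $J_0,\dots,J_{j-1}$ converge to their former values, and $p^\lambda\to p_1$ on the support of $\psi$. For $i=j$ we get
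$$
F^{(j),\lambda}-F^{(j)}-\big(\hat v^{(j+2)}(0)\,\psi,\,0\big)^T\to0\quad\text{in }L^1+L^2,
$$
where $\hat v^{(j+2)}(0)=c_\pm p_1^{1+j/2}\lambda^{-4-3j/2}$. Hence $W^{(j),\lambda}$ is bounded in $Y$. The derivative $\partial_t^j(p-q)$ involves only $\varphi$, $u$ and the $W^{(i)}$ with $i<j$, so Lemma \ref{ell}(ii) yields
$$
J_j^\lambda=J_j+M|\alpha_j|\,c_\pm\,p_1^{1+j/2}\,q^*(y_1)+o(1).
$$
On the former family, $J_j$ is bounded, and the continuous positive functions $p_1$ and $q^*(y_1)$ are bounded from below. Taking $M$ large and then $\lambda$ small, we obtain $\pm J_j^\lambda>0$ for $\alpha_j=\pm1$. The strict inequalities already obtained and the smallness of the energy are preserved. After the step $j=5$, Lemma \ref{jets} is proved.\qed

\end{document}
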